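\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator\Ai{Ai}
\DeclareMathOperator\artanh{artanh}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\re{Re}
\newcommand{\Sd}{\mathcal S_d}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[The sharp rate in the Sturm Oscillation Theorem]{The Sharp Rate in the Quantitative\\ Sturm Oscillation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\in H^1_0(0,\pi)$ change sign at most $d-1$ times and let $\|f'\|_{L^2}\le\kappa\|f\|_{L^2}$, where $\kappa\ge2$. We prove
$$\Big(\sum_{n\le d}|\langle f,\sin nx\rangle|^2\Big)^{1/2}\ge \kappa^{-C}\exp\big(-2\Lambda\kappa+\mu(\Lambda\kappa)^{1/3}\big)\|f\|_{L^2},$$
where $\Lambda=0.6627\dots$ is the Laplace limit and $-\mu=-2.3381\dots$ is the first zero of the Airy function. The inequality is optimal up to the power of $\kappa$ in front. It replaces Steinerberger's bound of the form $\kappa^{-\kappa^2\log\kappa}$. The same two constants are optimal for every smooth regular Sturm--Liouville problem with separated boundary conditions. We also determine the joint dependence on $d$ and $\kappa$.
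\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction.} Consider the eigenvalue problem
\begin{equation}\label{SL}
\begin{gathered}
-(py')'+qy=\lambda wy\qquad\text{on }(a,b),\\
p(a)y'(a)-\alpha y(a)=0,\qquad p(b)y'(b)+\beta y(b)=0.
\end{gathered}
\end{equation}
The coefficients $p,w>0$ and $q\ge0$ are smooth on $[a,b]$, and $\alpha,\beta\in[0,\infty]$, where $\infty$ stands for a Dirichlet condition. Let $\phi_1,\phi_2,\dots$ be the eigenfunctions, orthonormal in $L^2(w\,dx)$. We write $\|\cdot\|$ for the norm of this space and $\pi_d$ for the orthogonal projection onto $A_d=\operatorname{span}\{\phi_1,\dots,\phi_d\}$. The following result goes back to Sturm \cite{sturm} and Liouville \cite{liouville}; for this formulation see \cite[\S2]{bh}.

\begin{quote}
\textbf{Sturm Oscillation Theorem.} A nontrivial combination of $\phi_m,\dots,\phi_n$ changes sign at least $m-1$ times in $(a,b)$ and has at most $n-1$ zeros there, counted with multiplicity.
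\end{quote}

Let $\Sd$ be the set of real $f\in L^2$ with at most $d-1$ sign changes. This means that $(a,b)$ can be cut into $d$ intervals on each of which $f\ge0$ a.e.\ or $f\le0$ a.e. Sturm's theorem implies that $\pi_df\ne0$ for every nonzero $f\in\Sd$. Steinerberger \cite{stein} made this quantitative. For the sine basis he bounded $\sum_{n\le d}|\langle f,\phi_n\rangle|$ from below by $\kappa^{-\kappa^2\log\kappa}\|f\|$, with $\kappa=c\|f'\|/\|f\|$. For \eqref{SL} he gave a bound $g(\kappa)\|f\|$ with $g$ built from spectral data. He left the optimal function of $\kappa$ open.

\subsection{Our result.} We find this function up to a polynomial factor. With the natural normalization of $\kappa$, and for $f$ vanishing at the Dirichlet endpoints, it is
$$\exp\big(-2\Lambda\kappa+\mu(\Lambda\kappa)^{1/3}+O(\log\kappa)\big)$$
for every problem \eqref{SL}. Here $-\mu$ is the largest zero of $\Ai$ and
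$$\Lambda=\max_{s>0}\frac{s}{\cosh s}=\frac1{\sinh s_0}=0.66274\dots,\qquad s_0\tanh s_0=1,\qquad s_0=1.19967\dots$$
The first term comes from the conformal map onto a disk with a radial slit. The second is the cost, dictated by the uncertainty principle, of concentrating $f$ near the point where it oscillates most slowly.

\subsection{Organization.} The theorems are stated in \S2. In \S3 we prove an inequality for analytic functions, and in \S4 we use it, together with a matching construction, to settle two trigonometric models. In \S5 every problem \eqref{SL} is reduced to one of these models. The proofs are completed in \S6 and \S7. Constants $c,C>0$ may change from line to line and depend only on the problem unless we say otherwise.

\section{Main Results}

\subsection{Trigonometric Functions.} We begin with $\phi_n=\sqrt{2/\pi}\sin nx$ on $(0,\pi)$, the setting of the Sturm--Hurwitz theorem \cite{hurwitz}. Here the strongest earlier estimate that we know is implicit in a 1951 theorem of Goodman and Robertson \cite{gr} on typically real functions of order $d$. For $f=\sum b_n\sin nx\in\Sd$ and $n>d$ it gives
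$$|b_n|\le\sum_{k=1}^d\frac{2k\,(n+d)!}{(d+k)!\,(d-k)!\,(n-d-1)!\,(n^2-k^2)}\,|b_k|.$$
If $f\in H_0^1$ and $\|f'\|\le\kappa\|f\|$, then $|b_n|\ge c\|f\|/\kappa$ for some $n\le\kappa+1$. Maximizing over $d$, one finds $\|\pi_df\|\ge\kappa^{-C}(3+2\sqrt2)^{-\kappa}\|f\|$, an exponential rate of $1.7627\dots$ The true rate is $2\Lambda=1.3254\dots$

\begin{theorem}\label{t1}
There is $C>0$ such that the following holds for all $\kappa\ge2$. If $d\ge1$ and $f\in\Sd\cap H_0^1(0,\pi)$ satisfies $\|f'\|\le\kappa\|f\|$, then
$$\|\pi_df\|\ge\kappa^{-C}\exp\big(-2\Lambda\kappa+\mu(\Lambda\kappa)^{1/3}\big)\|f\|.$$
For some such $d$ and $f\neq0$, the reverse inequality holds with $\kappa^{C}$ in place of $\kappa^{-C}$.
\end{theorem}

\subsection{Free boundary values.} The statement in \cite{stein} does not ask $f$ to vanish at the endpoints. Dropping this condition changes the optimal rate to $2s_0\Lambda=1.5901\dots$

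\begin{theorem}\label{t2}
For the sine basis and $\kappa\ge2$, the infimum of $\|\pi_df\|/\|f\|$ over all $d\ge1$ and all nonzero $f\in\Sd\cap H^1(0,\pi)$ with $\|f'\|\le\kappa\|f\|$ equals
$$\exp\big(-2s_0\Lambda\kappa+O(\sqrt{\kappa\log\kappa})\big).$$
\end{theorem}

\subsection{The general case.} For \eqref{SL} and nonzero $f\in H^1(a,b)$ put
$$\kappa(f)=\frac1\pi\Big(\int_a^b\sqrt{\frac wp}\,dx\Big)\bigg(\frac{\int_a^bp f'^2\,dx}{\int_a^bwf^2\,dx}\bigg)^{1/2},$$
so that $\kappa(\phi_n)=n+O(1)$. Let $m(d,\kappa)$ be the infimum of $\|\pi_df\|/\|f\|$ over the nonzero $f\in\Sd\cap H^1$ that vanish at the Dirichlet endpoints, if there are any, and satisfy $\kappa(f)\le\kappa$.

\begin{theorem}\label{t3}
For every problem \eqref{SL} the following hold as $\kappa\to\infty$.
\begin{enumerate}
\item[(i)] Uniformly for $1\le d<\kappa$, with $s>0$ defined by $\kappa=d\cosh s$,
$$\log m(d,\kappa)=-2ds+\mu\,(d\coth s)^{1/3}+O(\coth s\cdot\log\kappa).$$
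\item[(ii)] The best bound that does not involve $d$ is
$$\inf_{d\ge1}m(d,\kappa)=\exp\big(-2\Lambda\kappa+\mu(\Lambda\kappa)^{1/3}+O(\log\kappa)\big).$$
\item[(iii)] For fixed $d$, $m(d,\kappa)\asymp_d\kappa^{-2d+1/2}$ if at least one endpoint is Dirichlet, and $m(d,\kappa)\asymp_d\kappa^{-2d+3/2}$ otherwise.
\end{enumerate}
\end{theorem}

Since $m$ is nonincreasing in $\kappa$, Theorem \ref{t1} is a special case of (ii). Part (ii) also gives
\begin{equation}\label{clean}
\|\pi_df\|\ge c\,e^{-2\Lambda\kappa(f)}\|f\|
\end{equation}
for all $d$ and all $f$ as above. There is a version that requires no derivatives.

\begin{corollary}
If $f\in\Sd$ and $\|\pi_Nf\|\ge\delta\|f\|$ for some $N\ge1$ and $0<\delta\le1/2$, then
$$\|\pi_df\|\ge c\,\delta\exp\big(-2\Lambda N-C\sqrt{N\log(1/\delta)}\big)\|f\|.$$
\end{corollary}

\begin{quote}\textbf{Remarks.}
\begin{enumerate}
\item The lower bounds apply to $\sum_{n\le d}|\langle f,\phi_n\rangle|$, which is at least $\|\pi_df\|$.
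\item Let $f\in\Sd\cap H^1$ have arbitrary boundary values and $\kappa(f)\le\kappa$, $\kappa\ge1$. Since $\|f\|_\infty^2\le C\kappa\|f\|^2$, a cutoff at distance $c/\kappa$ from the endpoints produces $g\in H^1_0$ with $\|f-g\|\le\|f\|/4$ and $\kappa(g)\le C\kappa$. The Corollary then applies with $\delta=1/2$ and $N\le C\kappa$. Hence $\|\pi_df\|\ge e^{-C\kappa}\|f\|$ for every problem \eqref{SL}.
\item We do not identify the power of $\kappa$ in (ii). In (i) the error is of lower order than $ds$ whenever $d\to\infty$ and $(\kappa-d)/\log d\to\infty$.
\end{enumerate}
\end{quote}

\subsection{Related results.} Lower bounds of the form $\exp(-C\|f'\|/\|f\|)$ are known for the truncated Hilbert transform \cite{aps}; see \cite{ls} for related estimates for the Fourier and Laplace transforms. Steinerberger \cite{stein2} and Jiang \cite{jiang} bound negative Sobolev norms from below in terms of the number of sign changes. Those norms involve all frequencies and do not detect the exponentially small projections studied here.

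Several of our tools are classical. Testing $f$ against an element of $A_d$ with the same sign pattern is the usual proof of the Sturm--Hurwitz theorem, and the analytic version of this device underlies the theory of typically real functions \cite{gr}. The use of the heat flow is due to Sturm and also appears in \cite{stein}. For extremal problems on boundary derivatives of bounded univalent functions, see Pommerenke and Vasil'ev \cite{pv}. Treating $\det(\phi_n(x_j))$ as a fermionic ground state is an idea of Gelfand, carried out by B\'erard and Helffer \cite{bh2}. We change boundary conditions by the Darboux--Crum transformation \cite{crum}.

\section{A Conformal Lemma}

For $F(z)=\sum_{n\ge0}F_nz^n$ write $\|F\|_2^2=\sum|F_n|^2$ and $\mathcal D(F)=\sum n|F_n|^2$. For $\sigma>0$ define
$$\K_d(\sigma)=\cosh\sigma\,\Big(d+\frac\mu2\,(d\tanh^2\sigma)^{1/3}\Big).$$
The next lemma says that if $F$ is nearly annihilated by a polynomial of degree $2d$, then the mean frequency of $z^dF$ is essentially at least $\K_d(\sigma)$.

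\begin{lemma}\label{conf}
Let $Q$ be a polynomial of degree at most $2d$ with all zeros on the unit circle $\mathbb T$ and $\max_{\mathbb T}|Q|=1$. Let $F\not\equiv0$ be entire and suppose that $|QF|\le\tau e^{-2d\sigma}$ on $\mathbb T$, where $\sigma,\tau>0$. Then
$$d\|F\|_2^2+\mathcal D(F)\ge(\K_d(\sigma)-3)\|F\|_2^2-\tau^2d\cosh^3\sigma.$$
\end{lemma}

We use two known facts about the functional
$$\mathcal E(g)=\frac1{8\pi^2}\int_{-\pi}^\pi\int_{-\pi}^\pi\frac{(g(x)-g(y))(\log g(x)-\log g(y))}{|e^{ix}-e^{iy}|^2}\,dx\,dy.$$
The first is Carleson's formula \cite{carleson}, \cite[\S7.4]{primer}: for nonzero $F$ in the Hardy space, $\mathcal D(F)\ge\mathcal E(|F|^2)$, with equality if $F$ is outer. The second is that $\mathcal E(g^*)\le\mathcal E(g)$, where $g^*$ is the symmetric decreasing rearrangement. Indeed, the layer cake formula writes $\mathcal E(g)$ as a positive superposition of integrals $\int_A\int_{B^c}|e^{ix}-e^{iy}|^{-2}$, where $A\subset B$ are superlevel sets of $g$. One then truncates the kernel and applies the Riesz inequality on the circle \cite{bt}: $\int_A\int_Bk\le\int_{A^*}\int_{B^*}k$ for bounded kernels $k$ that are nonincreasing in the distance.

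\begin{proof}[Proof of Lemma \ref{conf}]
Put $\rho=\cosh\sigma$ and $h=d\rho(\rho^2-1)/8$, so that $\K_d(\sigma)=d\rho+\mu h^{1/3}$. Let
$$u_0(x)=2d\sigma+\log|Q(e^{ix})|,\qquad u=\max(u_0,0),\qquad E=\{u_0<0\},$$
and for $x\in E$ let
$$V(x)=d+\frac1\pi\int_{-\pi}^\pi\frac{u(y)\,dy}{|e^{ix}-e^{iy}|^2}.$$

\emph{Step 1. A starlike map.} We claim that for every real $\lambda$
\begin{equation}\label{dist}
|\{x\in E:V(x)\le\lambda\}|\le|\{x\in[-\pi,\pi]:d\rho+hx^2\le\lambda\}|.
\end{equation}
Consider
$$\Phi(z)=z\exp\Big(-\frac1{2\pi d}\int_{-\pi}^\pi\frac{e^{iy}+z}{e^{iy}-z}\,u(y)\,dy\Big).$$
It maps the unit disk $\mathbb D$ into itself, and it is continuous up to $\mathbb T$ because $u$ is Lipschitz. Let $P_r$ denote convolution with the Poisson kernel. From $|1-re^{it}|^2\ge r|1-e^{it}|^2$ we get $P_ru_0\ge u_0+d\log r$. Hence $P_ru\ge u+d\log r$, and therefore $P_{rr'}u\ge P_{r'}u+d\log r$ for $0<r,r'<1$. This says that $|\Phi|$ is nondecreasing along radii. So $\re(z\Phi'/\Phi)>0$, and $\Phi$ is univalent and starlike. At a point where $|Q|=1$ it has a boundary value of modulus $e^{-2\sigma}$. It omits this value and the ray beyond it. After multiplying $\Phi$ by a unimodular constant,
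$$\Phi(\mathbb D)\subset\mathbb D\setminus(-1,-e^{-2\sigma}].$$

The conformal map $\Phi_0$ of $\mathbb D$ onto this slit disk is given by $\Phi_0+\Phi_0^{-1}-2=\rho^2(z+z^{-1}-2)$. On the arc $\rho|\sin(x/2)|<1$ we have $\Phi_0(e^{ix})=e^{i\vartheta}$, where
\begin{equation}\label{theta}
\sin(\vartheta/2)=\rho\sin(x/2).
\end{equation}
On that arc
$$d\,|\Phi_0'(e^{ix})|=\frac{d\rho}{\sqrt{1-(\rho^2-1)\tan^2(x/2)}}\ge d\rho+hx^2.$$
Write $\Phi=\Phi_0\circ\psi$, where $\psi:\mathbb D\to\mathbb D$ and $\psi(0)=0$. Since $|\Phi|=1$ on $E$, the map $\Phi$ reflects across $E$ and takes one-sided neighborhoods of points of $E$ onto one-sided neighborhoods of their images. Thus $\Phi$ is injective on $E$ and omits $-1$ there. Consequently $\psi$ is analytic across $E$, and $\psi(e^{ix})=e^{i\xi(x)}$ with $\xi$ mapping $E$ injectively into the arc above. The Schwarz lemma gives $\xi'\ge1$. Differentiating $\log|\Phi|$ in the radial direction, we obtain
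$$V(x)=d\,|\Phi'(e^{ix})|\ge d\rho+h\,\xi(x)^2\qquad(x\in E).$$
As $\xi$ does not decrease measure, \eqref{dist} follows.

\emph{Step 2. Truncation and rearrangement.} Let $g=|F|^2$ on $\mathbb T$ and $\gamma=\max(g,\tau^2)$. By hypothesis, $\{g>\tau^2\}\subset E$, and $g\le\tau^2e^{-2u}$ wherever $g\le\tau^2$. Distinguishing cases according to which of $g(x),g(y)$ exceed $\tau^2$, we find
\begin{align*}
(g(x)-g(y))\log\frac{g(x)}{g(y)}\ge{}&(\gamma(x)-\gamma(y))\log\frac{\gamma(x)}{\gamma(y)}\\
&+2(\gamma(x)-\tau^2)u(y)+2(\gamma(y)-\tau^2)u(x).
\end{align*}
Together with Carleson's formula and $g\ge\gamma-\tau^2$, this gives
$$d\|F\|_2^2+\mathcal D(F)\ge\mathcal E(\gamma)+\frac1{2\pi}\int_E(\gamma-\tau^2)V\ge\mathcal E(\gamma^*)+\frac1{2\pi}\int_{-\pi}^\pi(\gamma^*-\tau^2)(d\rho+hx^2)\,dx.$$
The last step uses \eqref{dist} and the layer cake formula. Let $G$ be the outer function with $|G|^2=\gamma^*$. Then $\|G\|_2\ge\|F\|_2$, and the terms containing $\tau^2$ add up to at most $\tau^2d\rho^3$ in absolute value. Since $x^2\ge|1-e^{ix}|^2$, it remains to prove
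\begin{equation}\label{airy}
\mathcal D(G)+h\|(1-z)G\|_2^2\ge(\mu h^{1/3}-3)\|G\|_2^2.
\end{equation}

\emph{Step 3. The Airy operator.} Normalize $\|G\|_2=1$ and put $\delta=\|(1-z)G\|_2^2$. We may assume $h\ge1$ and $h\delta\le\mu h^{1/3}$, since \eqref{airy} is trivial otherwise. Let $\varphi$ be piecewise linear on $[0,\infty)$ with $\varphi(0)=0$ and $\varphi(n+1)=G_n$. Then
$$\int|\varphi'|^2=\delta,\qquad\int|\varphi|^2=1-\frac\delta6,\qquad\int t|\varphi(t)|^2dt\le\mathcal D(G)+1,$$
the last by convexity. The lowest Dirichlet eigenvalue of $-h\,\partial_t^2+t$ on $(0,\infty)$ is $\mu h^{1/3}$. Hence
$$\mathcal D(G)+1+h\delta\ge\mu h^{1/3}(1-\delta/6)\ge\mu h^{1/3}-\mu^2/6,$$
and \eqref{airy} follows because $\mu^2<6$.
\end{proof}

\section{The Trigonometric Models}

\subsection{Normal form and heat flow.} The Liouville transformation is unitary and preserves sign changes. After rescaling and adding a constant, it turns \eqref{SL} into an operator
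$$L=-\partial_x^2+q\ge0\qquad\text{on }L^2(0,\pi),$$
with a new smooth real potential $q$ and a Dirichlet or real Robin condition at each endpoint. Its eigenvalues satisfy $\sqrt{\lambda_n}=n+O(1)$. We work in this form from now on. For $f$ in the form domain let $\kappa_L(f)=\|L^{1/2}f\|/\|f\|$, and define $m_L(d,\kappa)$ like $m(d,\kappa)$, using $\kappa_L$. By the inequality $\|f\|_\infty^2\le C\|f\|(\|f\|+\|f'\|)$, the quantities $\kappa(f)$, $\kappa_L(f)$ and $\|f'\|/\|f\|$ differ by $O(1)$. In particular
\begin{equation}\label{shift}
m_L(d,\kappa+C)\le m(d,\kappa)\le m_L(d,\kappa-C).
\end{equation}
Testing with $\phi_1$ shows that all three are at most $1$ for large $\kappa$.

\begin{lemma}\label{heat}
Write $f_t=e^{-tL}f$.
\begin{enumerate}
\item[(a)] If $0\ne f\in\Sd$, then $f_t\in\Sd$ and $\|\pi_df_t\|\le\|\pi_df\|$. For every $f\ne0$, the quantity $\kappa_L(f_t)^2=-\partial_t\log\|f_t\|$ is nonincreasing in $t$.
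\item[(b)] If $f\in\Sd$, $\kappa_L(g)\le\kappa$ and $\|f-g\|\le\eta\|g\|$ with $\eta\le1/10$, then
$$m_L(d,(1+8\eta)\kappa)\le4\|\pi_df\|/\|g\|.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $(1+tL)g=f$ and let $I$ be a component of $\{g\ne0\}$. Testing the equation with $g1_I$ gives $\int_Ifg>0$. So $g$ has no more sign changes than $f$. Since $\Sd$ is closed in $L^2$ and $e^{-tL}=\lim_n(1+tL/n)^{-n}$ strongly, $f_t\in\Sd$. The other claims follow from the eigenfunction expansion, which shows that $\log\|f_t\|$ is convex.

(b) Let $\|g\|=1$ and $t=\kappa^{-2}$. By (a), $\kappa_L(g_t)\le\kappa$ and $\|g_t\|\ge1/e$, so $\|f_t\|\ge1/4$. Since $\|L^{1/2}e^{-tL}\|\le\kappa$, we have
$$\|L^{1/2}f_t\|\le\kappa(\|g_t\|+\eta)\le\kappa(\|f_t\|+2\eta)\le(1+8\eta)\kappa\|f_t\|.$$
Use $f_t$ as a competitor.
\end{proof}

The two \emph{models} are $L_0=-\partial_x^2$ with a Dirichlet condition at $0$ and a Dirichlet or Neumann condition at $\pi$. The eigenfunctions are $\sin\omega_nx$, where $\omega_n=n-\iota$ and $\iota=0$ or $\iota=1/2$, respectively. Here $A_d$ consists of the products of $\sin\omega_1x$ with polynomials in $\cos x$ of degree less than $d$. We write $m_0=m_{L_0}$.

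\subsection{The lower bound.}

\begin{lemma}\label{lower}
If $\kappa$ is large, $d\cosh\sigma\le2\kappa$ and $\K_d(\sigma)\ge\kappa+5$, then $m_0(d,\kappa)\ge\kappa^{-6}e^{-2d\sigma}$.
\end{lemma}

\begin{proof}
Suppose not. Run the heat flow on a counterexample for time $\kappa^{-2}$ and normalize. This gives $f=\sum b_n\sin\omega_nx\in\Sd$ with
$$\sum b_n^2=1,\qquad\sum\omega_n^2b_n^2\le\kappa^2,\qquad|b_n|\le e^{1-\omega_n^2/\kappa^2},\qquad\sum_{n\le d}b_n^2\le\varepsilon^2,$$
where $\varepsilon=\kappa^{-5}e^{-2d\sigma}\ge\kappa^{-5}e^{-4\kappa}$. Choose $t_j\in[-1,1]$ and a real constant $c_0$ such that
$$P(x)=c_0\sin(\omega_1x)\prod_{j=1}^{d-1}(\cos x-t_j)$$
satisfies $Pf\ge0$ and $\max|P|=1$. (Unneeded factors get $t_j=1$.) As $P\in A_d$, we have $\int|Pf|=\int P\,\pi_df\le C\varepsilon$. Now write
$$P(x)\sum_{n>d}b_ne^{i\omega_nx}=\sum_{k\ge1}c_ke^{ikx}.$$
Only positive frequencies occur. The imaginary part is the even function $P(f-\pi_df)$, whose $L^1$ norm is $O(\varepsilon)$. Therefore $|c_k|\le C\varepsilon$ for all $k$. For $k>\kappa^2$, the decay of $b_n$ gives $|c_k|\le2d\,e^{1-k/4}$. Altogether
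$$\sum|c_k|\le C\kappa^2\varepsilon\le\kappa^{-2}e^{-2d\sigma}.$$
We have $|P(x)|=|Q(e^{ix})|$ for a polynomial $Q$ as in Lemma \ref{conf}. That lemma, applied to $F=\sum_{n>d}b_nz^{n-d}$ with $\tau=\kappa^{-2}$, yields
$$\kappa+\frac12\ge\sum_{n>d}nb_n^2\ge(\kappa+2)(1-\varepsilon^2)-\frac8\kappa.$$
This is false for large $\kappa$.
\end{proof}

\subsection{The upper bound.} Throughout this subsection $d$ is large, $\rho=\cosh\sigma$ and $T=\tanh^2\sigma\ge1/d$. Relation \eqref{theta} maps $\{x\in[0,\pi]:\rho\sin(x/2)\le1\}$ onto $0\le\vartheta\le\pi$, and
\begin{equation}\label{J}
\frac{d\vartheta}{dx}=\rho J,\qquad J=\frac{\cos(x/2)}{\cos(\vartheta/2)}=\sqrt{1+T\tan^2(\vartheta/2)}.
\end{equation}
This substitution produces functions with very small projections.

\begin{lemma}\label{extra}
Fix an integer $r\ge1$ and let $n=d+1-r$. Let $R(z)=\sum_{j\ge n}R_jz^j$ have real coefficients and $\|R\|_2<\infty$. Define
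\begin{equation}\label{deff}
f(x)=\frac{\im R(e^{i\vartheta})}{\cos^{2r-2\iota}(x/2)}\quad\text{if }\rho\sin(x/2)<1,\qquad f(x)=0\quad\text{otherwise}.
\end{equation}
Then $\|\pi_df\|\le d^Ce^{-2n\sigma}\|R\|_2$, where $C$ depends only on $r$.
\end{lemma}

\begin{proof}
By density we may assume that $R$ is a polynomial. Put $\zeta=\sin^2(x/2)$. We have $\sin(kx)\,dx=2U_{k-1}(1-2\zeta)\,d\zeta$, where $U_{k-1}$ is the Chebyshev polynomial of the second kind, and $2\cos(x/2)\sin((k-\frac12)x)=\sin kx+\sin(k-1)x$. So in both models, for $k\le d$,
$$\cos^{2\iota}(x/2)\sin(\omega_kx)\,dx=Q_k(\zeta)\,d\zeta,$$
where $Q_k$ is a polynomial of degree $k-1$ and $|Q_k|\le Cd$ on the disk $|\zeta-1|\le d^{-2}$.

For $\zeta\notin[0,\rho^{-2}]$ let $z(\zeta)\in\mathbb D$ solve $z+z^{-1}=2-4\rho^2\zeta$. This function is analytic, has boundary values $e^{\pm i\vartheta}$ on the two sides of the cut, and is $O(1/\zeta)$ at infinity. Hence
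$$H(\zeta)=R(z(\zeta))\,Q_k(\zeta)(1-\zeta)^{-r}=O(\zeta^{-2})\qquad(\zeta\to\infty).$$
Integrating $H$ around the cut gives
$$\Big|\int_0^\pi f(x)\sin(\omega_kx)\,dx\Big|=2\pi\,|\operatorname{Res}_{\zeta=1}H|.$$
We have $z(1)=-e^{-2\sigma}$ and $1-\rho^{-2}=T$. On the disk above, $|z'/z|=|\zeta(\zeta-\rho^{-2})|^{-1/2}\le C\sqrt d$, and so $|z|\le\exp(-2\sigma+Cd^{-3/2})$. Since $\sigma\ge d^{-1/2}$, the Cauchy--Schwarz inequality gives $|R(z)|\le Cd^{1/4}e^{-2n\sigma}\|R\|_2$ there. Cauchy's estimate for the residue finishes the proof.
\end{proof}

\begin{lemma}\label{upper}
There is an absolute constant $C$ such that if $d$ is large, $d\tanh^2\sigma\ge1$ and $\kappa\ge(1+Cd^{-1}\log d)\,\K_d(\sigma)$, then $m_0(d,\kappa)\le\kappa^Ce^{-2d\sigma}$.
\end{lemma}

\begin{proof}
\emph{Step 1. The profile.} Let
$$\Gamma(t)=c_1\int_0^\infty\Ai(\xi-\mu)\,e^{i\xi t}\,d\xi,$$
with $c_1>0$ chosen so that $\int_{\mathbb R}|\Gamma|^2=1$. This function is entire and is bounded in the upper half-plane. By Plancherel's theorem and Airy's equation, the numbers
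$$\mu_1=\int_{\mathbb R}\im(\overline\Gamma\,\Gamma')\,dt,\qquad\mu_2=\int_{\mathbb R}t^2|\Gamma|^2\,dt$$
are positive and $\mu_1+\mu_2=\mu$. Integration by parts shows that, on the real line, $\Gamma(t)=c_2t^{-2}+O(|t|^{-3})$ with $c_2\ne0$, and $\Gamma^{(j)}(t)=O(|t|^{-3})$ for $j\ge1$. So $\Gamma$ has finitely many real zeros. On $\mathbb R$ it is the product of a real polynomial, a positive function and $e^{i\Theta(t)}$, where $\Theta$ is smooth and real and $|\Theta'(t)|\le C/(1+t^2)$. Here we used $\Theta'=\im(\Gamma'/\Gamma)$ and $\Gamma'(t)=-2c_2t^{-3}+O(t^{-4})$.

Let $r$ be an absolute constant to be chosen in Step 2, and set
$$n=d+1-r,\qquad B=(r+2)\log d,\qquad M_0=\tfrac12(dT)^{1/3},\qquad M=M_0+B.$$
Then $1\le B\le M\le d^{1/3}$ for large $d$. Define $f$ by \eqref{deff} with
$$R(z)=z^n\,e^{B(z-1)}\,\Gamma\Big(2iM\,\frac{1-z}{1+z}\Big).$$
This function has real coefficients and $|R|\le C$ in $\mathbb D$. At $z=e^{i\vartheta}$ the argument of $\Gamma$ is
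$$t=2M\tan(\vartheta/2).$$

\emph{Step 2. Sign changes.} The phase $n\vartheta+B\sin\vartheta+\Theta(t)$ has derivative at least $n-B-CM>0$ and increases by $n\pi+O(1)$ on $(0,\pi)$. Thus $f$ has at most $n+C_0$ sign changes, where the integer $C_0\ge0$ depends only on $\Gamma$. With $r=C_0+2$ we get $f\in\Sd$.

\emph{Step 3. The Rayleigh quotient.} Fix an even smooth cutoff $0\le\chi\le1$ that is supported in $(-2,2)$ and equals $1$ on $[-\pi/2,\pi/2]$. Let $g=\chi(\vartheta)f\in H^1_0(0,\pi)$. As an odd function of $\vartheta$,
$$g=\im(e^{in\vartheta}Z),\qquad Z=W(\vartheta)\Gamma(t),\qquad W=\chi\,e^{B(e^{i\vartheta}-1)}\big(1-\rho^{-2}\sin^2(\vartheta/2)\big)^{\iota-r}.$$
For $0\le j\le3$ we have $|\partial_\vartheta^jW|\le CB^j$ and $|\partial^j_\vartheta Z|\le CM^j/(1+t^2)$. The functions $J^{\pm1}$ and their derivatives are bounded on $[-2,2]$, uniformly in $T$. By \eqref{J},
$$\kappa_{L_0}(g)^2=\rho^2\Big(n^2+\frac{I_1}{I_0}\Big),\qquad I_0=2M\int_{-2}^2\frac{g^2}J\,d\vartheta,\qquad I_1=2M\int_{-2}^2\Big(g_\vartheta^2J-\frac{n^2g^2}J\Big)d\vartheta.$$
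We expand
$$2g^2=|Z|^2-\re(e^{2in\vartheta}Z^2),\qquad2g_\vartheta^2=|nZ-iZ_\vartheta|^2+\re\big(e^{2in\vartheta}(nZ-iZ_\vartheta)^2\big).$$
After two integrations by parts, the oscillating terms contribute $O(M^2/n^2)$ to $I_0$ and $O(M^2)$ to $I_1$. In the other terms we change variables to $t$. With $y=t/(2M)$ we have $dt=M(1+y^2)\,d\vartheta$, $J-J^{-1}=Ty^2/J$ and
$$|nZ-iZ_\vartheta|^2=n^2|Z|^2+2nM(1+y^2)|W|^2\im(\overline\Gamma\,\Gamma')+O\Big(\frac{nB+M^2}{1+t^4}\Big).$$
Since $M^2\le n$, this gives
\begin{align*}
I_0&=\int|\Gamma|^2\frac{|W|^2}{J(1+y^2)}\,dt+O(1/n),\\
I_1&=\frac{n^2T}{4M^2}\int t^2|\Gamma|^2\frac{|W|^2}{J(1+y^2)}\,dt+2nM\int\im(\overline\Gamma\,\Gamma')\,|W|^2J\,dt+O(nB).
\end{align*}
The weights $|W|^2/(J(1+y^2))$ and $|W|^2J$ are even, bounded, and equal to $1$ at the origin. By the bounds on $W$ they are $1+O(\min(1,B^2t^2/M^2))$ on $\mathbb R$. It follows that $I_0\ge c$, and that replacing the weights by $1$ changes each of the three integrals by $O(B/M)$. Using $nT/8\le M_0^3$, we obtain
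$$\frac1{I_0}=1+O(B/M),\qquad I_1\le2n\Big(\mu_1M+\mu_2\frac{M_0^3}{M^2}\Big)+CnB\le2n\mu M_0+CnB.$$
Therefore
$$\kappa_{L_0}(g)\le\rho\,(d+\mu M_0+CB)\le(1+Cd^{-1}\log d)\,\K_d(\sigma),\qquad\|g\|^2\ge\frac c{\rho M}.$$

\emph{Step 4. Conclusion.} On the support of $f$ we have $\cos^2(x/2)\ge T\ge1/d$. So $|f|\le Ce^{-B}d^r=Cd^{-2}$ where $\vartheta\ge\pi/2$. The support has length at most $\pi/\rho$, and hence $\|f-g\|\le\|g\|/d$. Now apply Lemma \ref{heat}(b) and Lemma \ref{extra}, noting that $d$, $e^{\sigma}$ and $1/\|g\|$ are all $O(\kappa)$.
\end{proof}

\section{A Comparison Lemma}

Eigenfunction asymptotics have polynomial errors, which are far larger than the projections we wish to estimate. We need an approximation of $A_d$ by trigonometric functions whose error is small \emph{relative to the function at each point}.

\begin{lemma}\label{comp}
Let $L=-\partial_x^2+q$ have the boundary conditions of a model $L_0$. Let $A$ and $A'$ be the spaces $A_d$ of these two operators, in either order. For each $P\in A$ there is $\widetilde P\in A'$ with
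$$|P(x)-\widetilde P(x)|\le\frac Cd\,|P(x)|\qquad(0\le x\le\pi),$$
where $C$ depends only on $\|q'\|_\infty$.
\end{lemma}

\begin{proof}
The Fej\'er means of the even extension of $q$ converge uniformly and do not increase $\|q'\|_\infty$. The first $d$ eigenfunctions converge with them, and the conclusion passes to the limit by compactness. So we may assume that $q$ is a cosine polynomial. By reflection at the endpoints, $\phi_n(x)=\sin(\omega_1x)\,e_n(\cos x)$ with $e_n$ entire. Put
$$\mathcal R=\frac{\det(e_n(t_j))_{n,j\le d}}{\prod_{j<k}(t_j-t_k)},\qquad t_j=\cos x_j.$$
This is an entire symmetric function of the $t_j$, and it does not vanish identically.

\emph{Step 1. A gradient estimate.} Suppose that $\mathcal R$ has no zero in $[-1,1]^d$. Then $v=\log|\mathcal R|$ is a smooth periodic function of $x\in\mathbb R^d$, symmetric and even in each variable. Writing $v_j=\partial v/\partial x_j$, we claim that
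\begin{equation}\label{grad}
|v_j|\le2\|q'\|_\infty/d.
\end{equation}
The function $\Psi_0=\prod_j\sin(\omega_1x_j)\prod_{j<k}(t_j-t_k)$ is a multiple of $\det(\sin\omega_nx_j)$, so it is an eigenfunction of $-\Delta$. Likewise $\mathcal R\Psi_0=\det(\phi_n(x_j))$ is an eigenfunction of $-\Delta+\sum q(x_j)$. Comparing the two equations gives
$$\Delta v+|\nabla v|^2+\sum_j2\omega_1\cot(\omega_1x_j)\,v_j+\sum_{j<k}\sum_\pm\cot\Big(\frac{x_j\pm x_k}2\Big)(v_j\pm v_k)=\sum_jq(x_j)+\text{const}.$$
Let $S=\max v_1$. By symmetry $|v_j|\le S$ for all $j$. Assume $S>0$ and apply $\partial/\partial x_1$ to the equation at a point where $v_1=S$. At this point $\nabla v_1=0$, the Hessian of $v_1$ is nonpositive, and $x_1\notin\pi\mathbb Z$. The first two terms contribute at most $0$.

In suitable affine coordinates, each cotangent term is a positive multiple of $\cot(s)\,\partial_sv$, where $v$ is even in $s$ about every pole of the cotangent. Such a term is smooth. At a pole its $x_1$-derivative is $\partial_s^2v_1\le0$. Away from the poles only the derivative of the cotangent survives, because $\nabla v_1=0$. Hence terms that do not involve the index $1$ contribute at most $0$. The term $2\omega_1\cot(\omega_1x_1)v_1$ contributes at most $-2\omega_1^2S\le-S/2$. The term with indices $1,k$ and sign $\pm$ contributes at most $-(S\pm v_k)/2$, since $\csc^2\ge1$. This last bound also holds at a pole, where $S\pm v_k=0$. Adding up, we get $q'(x_1)\le-(d-\frac12)S$, which proves \eqref{grad}.

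\emph{Step 2. $\mathcal R$ has no zero in $[-1,1]^d$.} Replace $q$ by $\theta q$, $0\le\theta\le1$, and normalize the eigenfunctions by $\phi_n'(0)=1$. Then $\mathcal R$ depends continuously on $\theta$, and it is a nonzero constant for $\theta=0$. The set of $\theta$ for which $\mathcal R$ has no zero in the cube is open. On this set \eqref{grad} bounds $\max|\mathcal R|/\min|\mathcal R|$ uniformly. As $\mathcal R$ never vanishes identically, the set is also closed, and so it contains $\theta=1$.

\emph{Step 3. Matching zeros.} Let $\mathcal V=\operatorname{span}\{e_1,\dots,e_d\}$ and let $\mathcal P$ be the space of polynomials of degree less than $d$. We count zeros in $[-1,1]$ with multiplicity. Up to sign, $\mathcal R$ is the determinant of the divided differences $e_n[t_1,\dots,t_j]$. So a nonzero element of $\mathcal V$ has at most $d-1$ zeros, and $d-1$ zeros determine it up to a constant factor. The elements of $\mathcal P$ and of $\mathcal V$ with zeros $t_2,\dots,t_d$ are therefore the multiples of
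$$\prod_{j\ge2}(t-t_j)\qquad\text{and}\qquad\frac{\mathcal R(t,t_2,\dots,t_d)}{\mathcal R(0,t_2,\dots,t_d)}\prod_{j\ge2}(t-t_j),$$
respectively. By \eqref{grad}, the ratio of these two functions is $e^{O(1/d)}$. This proves the lemma for elements with $d-1$ zeros.

Now let $e\ne0$ be any element of $\mathcal V$ or $\mathcal P$. The elements $g$ of the same space with $eg\ge0$ on $[-1,1]$ form a closed convex cone that contains no line. So $e$ is a finite sum of elements $g_i$ on extreme rays, and $|e|=\sum|g_i|$. Each $g_i$ has $d-1$ zeros. Otherwise there would be an element $g$, independent of $g_i$, with $g/g_i$ bounded, and $g_i\pm\varepsilon g$ would lie in the cone for small $\varepsilon$. Approximating each $g_i$ and summing proves the lemma.
\end{proof}

\begin{lemma}\label{reduce}
For every $L$ there are a model $L_0$ and $j\in\{0,1\}$ such that, for large $d$ and $\kappa\ge d/2$,
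$$m_L\big(d,(1+C/d)\kappa\big)\le\kappa^Cm_0(d-j,\kappa),\qquad m_0\big(d-j,(1+C/d)\kappa\big)\le\kappa^Cm_L(d,\kappa).$$
\end{lemma}

\begin{proof}
Changes of size $O(1)$ in $\kappa$ are absorbed by the factor $1+C/d$. In particular we may add constants to $q$.

\emph{Case 1. $L$ has the boundary conditions of a model.} Let $A,A'$ be as in Lemma \ref{comp}, with projections $\pi_A,\pi_{A'}$. Let $f\in\Sd$ lie in the common form domain and put $g=f-\pi_{A'}f$. For $P\in A$,
$$\Big|\int gP\Big|=\Big|\int g(P-\widetilde P)\Big|\le\frac Cd\int|gP|.$$
The Hahn--Banach theorem, applied to the subspace $gA\subset L^1$, gives a real function $\eta$ with $\|\eta\|_\infty\le C/d$ and $(1-\eta)g\perp A$. For large $d$, the function $\tilde f=(1-\eta)f$ lies in $\Sd$ and satisfies
$$\|\tilde f-f\|\le\frac Cd\|f\|,\qquad\|\pi_A\tilde f\|=\|\pi_A((1-\eta)\pi_{A'}f)\|\le2\|\pi_{A'}f\|.$$
Lemma \ref{heat}(b) now gives both inequalities with $j=0$.

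In the remaining cases we may assume, after a reflection, that $L$ has a Robin condition at $0$. Let $\psi$ be the first eigenfunction of the problem obtained by replacing a Dirichlet condition at $\pi$, if there is one, by a Neumann condition. We take $\psi>0$ on $[0,\pi]$ and shift $q$ so that its eigenvalue is $0$. Then $L=D^*D$, where
$$Dy=\psi\,(y/\psi)',\qquad D^*y=-(\psi y)'/\psi,$$
and $D$ is defined on the form domain of $L$. The operator $\widetilde L=DD^*$ has the smooth potential $2(\psi'/\psi)^2-q$ and a Dirichlet condition at $0$. At $\pi$ it has a Neumann condition if $L$ is Dirichlet there, and a Dirichlet condition otherwise. By Case 1 it suffices to compare $L$ with $\widetilde L$.

The normalized eigenfunctions of $\widetilde L$ are $D\phi_n/\sqrt{\lambda_n}$ for $\lambda_n>0$. Thus inverting $D$ or $D^*$ on the positive spectral subspaces divides the coefficients by $\sqrt{\lambda_n}$. Let $f$ lie in one of these subspaces and have quotient at most $\kappa$, and let $g$ be its preimage. By the Cauchy--Schwarz inequality, $\|g\|\ge\|f\|/\kappa$, and so $g$ also has quotient at most $\kappa$. Each coefficient of $g$ is at most $C$ times the corresponding coefficient of $f$ in absolute value. It remains to count sign changes.

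\emph{Case 2. $L$ is Dirichlet at $\pi$.} Both operators are invertible:
$$D^{-1}f=-\psi\int_x^\pi\frac f\psi,\qquad(D^*)^{-1}f=-\frac1\psi\int_0^x\psi f.$$
Both inverses preserve $\Sd$ by Rolle's theorem. This gives the claim with $j=0$.

\emph{Case 3. $L$ is Robin at $\pi$.} Now $\lambda_1=0$ and we take $j=1$. If $f\in\mathcal S_{d-1}$, then the solution $g\perp\psi$ of $Dg=f$ lies in $\Sd$. Hence $m_L(d,\kappa)\le C\kappa\,m_{\widetilde L}(d-1,\kappa)$.

Conversely, let $f\in\Sd$ have $\|f\|=1$, $\kappa_L(f)\le\kappa$ and $\|\pi_df\|=\varepsilon$. We may assume $\varepsilon\le\kappa^{-3}$, since $m_{\widetilde L}\le1$. Put
$$g=(D^*)^{-1}(f-\pi_1f),\qquad U(x)=\int_0^x\psi f,\qquad\tilde g=-\frac{\operatorname{sgn}U}\psi\,\big(|U|-|U(\pi)|\big)_+.$$
Since $|U(\pi)|\le C\varepsilon$, we have $\|\tilde g-g\|\le C\varepsilon\le\|g\|/d$. Suppose that $\tilde g\notin\mathcal S_{d-1}$. Then there are $d$ interior points at which $U$ alternates in sign and $|U|>|U(\pi)|$. Together with the endpoints they give $d+1$ increments of $U$ with alternating signs, contradicting $f\in\Sd$. So $\tilde g\in\mathcal S_{d-1}$, and Lemma \ref{heat}(b) yields $m_{\widetilde L}(d-1,(1+8/d)\kappa)\le C\kappa\varepsilon$.
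\end{proof}

\section{Proof of Theorem \ref{t3}}

\begin{proof}[Proof of (iii)]
Constants may depend on $d$ in this part. Let $\nu=2d-1$ if there is a Dirichlet endpoint, and let $\nu=2d-2$ otherwise. We first show that $\nu$ is the largest order of vanishing on $[0,\pi]$ of a nonzero $P=\sum_{n\le d}c_n\phi_n$.

In the interior the order is at most $d-1$ by Sturm's theorem. At a Robin endpoint, order at least $2d-1$ would give $L^kP=\sum c_n\lambda_n^k\phi_n=0$ at that point for all $0\le k<d$. Since no $\phi_n$ vanishes there, this Vandermonde system forces $P=0$. At a Dirichlet endpoint, the same argument with $(L^kP)'$ excludes order at least $2d$. If we impose these equations only for $k<d-1$, there is a solution with $c_d\ne0$. Every $L^kP$ satisfies the boundary condition, so this solution vanishes to order $2d-2$ in the Robin case and $2d-1$ in the Dirichlet case.

For the upper bound, fix $P$ with $c_d\neq0$ that vanishes to order $\nu$ at an endpoint, say $0$. Let $\chi\ge0$ be a bump supported in $(0,1)$. Some nonzero combination $f$ of $\chi(\kappa x-1),\dots,\chi(\kappa x-d)$ is orthogonal to $\phi_1,\dots,\phi_{d-1}$. Then $f\in\Sd$, $\kappa_L(f)\le C\kappa$, and
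$$\|\pi_df\|=|\langle f,P\rangle|/|c_d|\le C\kappa^{-\nu-1/2}\|f\|.$$

For the lower bound, compactness gives $\sum_{k\le\nu}|P^{(k)}(x)|\ge c$ for all $x$ and all $P\in A_d$ with $\|P\|=1$. By Taylor's formula, $\int_I|P|\ge c|I|^{\nu+1}$ for all short intervals $I$. Let $f\in\Sd$ have $\|f\|=1$ and $\|f'\|\le\kappa$. If $f$ has exactly $k-1$ sign changes, choose a normalized $P\in A_k$ that vanishes at the $k-1$ cut points. By Sturm's theorem these zeros are simple and there are no others in the interior, so we may assume $Pf\ge0$.

Cut $[0,\pi]$ into equal intervals $I$ with length between $1/(4\kappa)$ and $1/(3\kappa)$. Those with $\int_If'^2\le2\kappa^2\int_If^2$ carry at least half of $\int f^2$. On each of them the oscillation of $f$ is at most $\frac12|I|^{-1/2}\|f\|_{L^2(I)}$, and so $|f|\ge\frac12|I|^{-1/2}\|f\|_{L^2(I)}$. Summing over these intervals,
\[\|\pi_df\|\ge\int|Pf|\ge c\,\kappa^{-\nu-1/2}\sum_I\|f\|_{L^2(I)}\ge c\,\kappa^{-\nu-1/2}.\qedhere\]
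\end{proof}

\begin{proof}[Proof of (i)]
For bounded $d$, all terms in the formula are $O(\log\kappa)$ by (iii). So let $d$ be large. Put $X=d\tanh^2s$, let $C_1$ be a large constant, and suppose first that $X\ge C_1^2\log d$. Define
$$Y_\pm=\frac\mu2X^{1/3}\mp C_1\log d,\qquad\sigma_\pm=s-\frac{Y_\pm}d\coth s=s-\frac{Y_\pm}X\tanh s.$$
For large $d$ we have $|Y_\pm|/X\le2/C_1$. Between $s$ and $\sigma_\pm$ the function $\tanh$ equals $(1+O(|Y_\pm|/X))\tanh s$. Therefore
$$d\log\frac{\K_d(\sigma_\pm)}\kappa=-Y_\pm+\frac\mu2X^{1/3}+O\Big(1+\frac{Y_\pm^2}X\Big)=\pm C_1\log d+O(\log d),$$
with implied constants independent of $C_1$. Moreover $\K_{d-1}=(1+O(1/d))\K_d$. Let $j\in\{0,1\}$ and $\kappa'=(1+O(1/d))\kappa$. If $C_1$ is large enough, then Lemma \ref{lower} applies to $m_0(d-j,\kappa')$ with $\sigma_+$, and Lemma \ref{upper} applies with $\sigma_-$. By \eqref{shift}, Lemma \ref{reduce} and $e^{\sigma_\pm}\le\kappa$,
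$$\kappa^{-C}e^{-2d\sigma_+}\le m(d,\kappa)\le\kappa^Ce^{-2d\sigma_-}.$$
This proves the claim, because
$$2d\sigma_\pm=2ds-\mu(d\coth s)^{1/3}\pm2C_1\coth s\cdot\log d.$$

If $X<C_1^2\log d$, then both main terms are $O(\coth s\cdot\log d)$. Choose $s'>s$ with $d\tanh^2s'=C_1^2\log d$. By monotonicity and the case already treated,
\[0\ge\log m(d,\kappa)\ge\log m(d,d\cosh s')\ge-C\coth s'\cdot\log d\ge-C\coth s\cdot\log d.\qedhere\]
\end{proof}

\begin{proof}[Proof of (ii)]
For $s\ge1/10$, part (i) reads
$$\log m(d,\kappa)=-2\kappa\,\frac s{\cosh s}+\mu\Big(\frac\kappa{\sinh s}\Big)^{1/3}+O(\log\kappa).$$
The choice $d=\lfloor\kappa/\cosh s_0\rfloor$ has $s=s_0+O(1/\kappa)$ and gives the upper bound. For general $s\ge1/10$ put $\delta=\min(1,|s-s_0|)$. The maximum of $s/\cosh s$ is unique and nondegenerate. So the two main terms exceed their value at $s_0$ by at least $c\kappa\delta^2-C\kappa^{1/3}\delta\ge-C$.

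The other values of $d$ give much larger projections. If $\kappa/\cosh(1/10)<d\le3\kappa$, then
$$m(d,\kappa)\ge m(d,d\cosh(1/10))\ge\kappa^{-C}e^{-3\kappa/5}.$$
If $d>3\kappa$, then $\|f-\pi_df\|\le\kappa_L(f)\lambda_{d+1}^{-1/2}\|f\|\le\|f\|/2$ for every admissible $f$.
\end{proof}

\section{Proofs of the Corollary and of Theorem \ref{t2}}

\begin{proof}[Proof of the Corollary]
Let $\|f\|=1$ and $N'=N+C\ge\sqrt{\lambda_N}$. Then $\|f_t\|\ge\delta e^{-tN'^2}$. Lemma \ref{heat}(a) gives $t\,\kappa_L(f_t)^2\le\log(1/\|f_t\|)$, and hence
$$\kappa_L(f_t)\le N'+\frac{\log(1/\delta)}{2tN'}.$$
Apply \eqref{clean} to $f_t$ with $tN'^2=\sqrt{N'\log(1/\delta)}$, and use $\|\pi_df\|\ge\|\pi_df_t\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We may assume that $\kappa$ is large.

\emph{Lower bound.} Let $f=\sum b_n\phi_n$ with $\|f\|=1$. The cosine coefficients of $f'$ are $nb_n-\gamma_n$, where $\gamma_n=\sqrt{2/\pi}\,(f(0)-(-1)^nf(\pi))$ depends only on the parity of $n$. Put $K=\kappa+1$ and $N=\lceil s_0K+C_1\rceil$. Completing squares gives
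$$(nb_n-\gamma_n)^2\ge\begin{cases}(1-1/N)\gamma_n^2-N^3b_n^2,&n\le N,\\[2pt] K^2b_n^2-\dfrac{K^2}{n^2-K^2}\,\gamma_n^2,&n>N.\end{cases}$$
Sum over $n\ge1$. In each parity class the total coefficient of $\gamma_n^2$ is $\frac12(N-K\artanh(K/N))+O(1)$. Since $K/N\le\tanh s_0$, this is nonnegative when $C_1$ is a large constant. Thus
$$\kappa^2\ge K^2-(K^2+N^3)\|\pi_Nf\|^2.$$
So $\|\pi_Nf\|\ge c/\kappa$, and the Corollary gives the lower bound.

\emph{Upper bound.} Let $d$ be large, choose a noninteger $K=d\tanh s_0+O(1)$, and put
$$\varphi(\vartheta)=\sum_{j\ge d}\frac{j\sin j\vartheta}{j^2-K^2}=\frac{\pi\sin K(\pi-\vartheta)}{2\sin K\pi}-\sum_{j<d}\frac{j\sin j\vartheta}{j^2-K^2}\qquad(0<\vartheta\le\pi).$$
In the variable $\zeta=\cos^2(\vartheta/2)$ we have the classical identity
$$\frac{\sin K(\pi-\vartheta)}{\sin\vartheta}=K\,{}_2F_1(1+K,1-K;\tfrac32;\zeta),$$
while the finite sum divided by $\sin\vartheta$ is a polynomial of degree at most $d-2$. So the $(d-1)$-st derivative of $\varphi/\sin\vartheta$ with respect to $\zeta$ is a nonzero multiple of ${}_2F_1(d+K,d-K;d+\frac12;\zeta)$, which is positive on $(0,1)$. By Rolle's theorem, $\varphi$ has at most $d-1$ zeros in $(0,\pi)$.

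From $\sum_{j\ge1}j^{-1}\sin j\vartheta=(\pi-\vartheta)/2$ we obtain
$$\varphi'(\vartheta)=-\frac12-\sum_{1\le j<d}\cos j\vartheta+\sum_{j\ge d}\frac{K^2\cos j\vartheta}{j^2-K^2}.$$
Parseval's identity and $s_0\tanh s_0=1$ give $\|\varphi\|^2\asymp1/d$ and
$$\|\varphi'\|^2-K^2\|\varphi\|^2=\frac\pi2\Big(d-\frac12-\sum_{j\ge d}\frac{K^2}{j^2-K^2}\Big)=\frac\pi2\Big(d-K\artanh\frac Kd\Big)+O(1)=O(1).$$
Summation by parts gives $|\varphi|\le C/(d\vartheta)$ and $|\varphi'|\le C/\vartheta$.

Now apply Lemma \ref{extra} with $\sigma=s_0$, $\iota=0$, $r=2$ and
$$R(z)=\frac{(1+z)^2}{4z}\sum_{j\ge d}\frac{jz^j}{j^2-K^2}.$$
The resulting function is $f=W\varphi$, where $W=\cos^2(\vartheta/2)\cos^{-4}(x/2)$. It belongs to $\Sd$. The factor $W$ is smooth and even in $\vartheta$, equals $1$ at $0$, and vanishes to second order at $\pi$, where $J$ has a simple pole. Hence $f\in H^1(0,\pi)$, and the pointwise bounds on $\varphi$ and $\varphi'$ give
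$$\int_0^\pi f_\vartheta^2\,J\,d\vartheta=\|\varphi'\|^2+O(1),\qquad\int_0^\pi\frac{f^2}J\,d\vartheta=\|\varphi\|^2+O(d^{-2}).$$
By \eqref{J} and Lemma \ref{extra},
$$\frac{\|f'\|}{\|f\|}=K\cosh s_0+O(1)=\frac d\Lambda+O(1),\qquad\frac{\|\pi_df\|}{\|f\|}\le d^Ce^{-2ds_0}.$$
Taking $d=\lfloor\Lambda\kappa-C\rfloor$ completes the proof.
\end{proof}

\end{document}
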